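\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\rel}[1]{\mathbf{#1}}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\Tp}{Tp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Right adjoints to Pultr functors from bounded quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Dalmau, Krokhin, and Opr\v{s}al on adjunction in the homomorphism preorder. The theorem states that a central Pultr functor $\Gamma$ has a right adjoint if its template consists of trees, and the distinguished copies of the vertex gadget are embedded and pairwise share at most one vertex. We show that every structure $\rel A$ with $\Gamma(\rel A)\to\rel B$ has a quotient of bounded size with the same property, so that the disjoint union of all such small structures is the value of the adjoint at $\rel B$. The quotient comes from applying one elementary lemma about trees twice. We also show by an example that, for finite structures, the assumption on overlaps cannot be dropped.
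\end{abstract}

\maketitle

\section{Introduction}

Relational structures of a given signature are preordered by the existence of homomorphisms, written $\rel A\to\rel B$. A \emph{(thin) functor} is a monotone map between two such preorders, and a functor $\Omega$ is a \emph{right adjoint} to a functor $\Gamma$ if
\[
  \Gamma(\rel A)\to\rel B \iff \rel A\to\Omega(\rel B)
\]
for all $\rel A$ and $\rel B$. Adjoints are useful in the study of constraint satisfaction because they tell us when $\Gamma$ is a reduction between two promise problems \cite{KOWZ23}.

The \emph{central Pultr functors} \cite{Pul70} are given by a structure $\rel P$ that defines the new vertices and structures $\rel Q_R$ that define the new relations. All of them have left adjoints, but only some have right adjoints. For digraphs, Foniok and Tardif \cite{FT15} found a necessary condition, and built the right adjoint when $\rel P$ is a vertex or an arc and $\rel Q$ is a tree. Dalmau, Krokhin, and Opr\v{s}al \cite{DKO24} extended both cases to all signatures, and deduced a general theorem in which $\rel P$ is any tree whose copies in each $\rel Q_R$ are embedded and pairwise share at most one vertex. Their proof encodes trees by terms, constructs and verifies two adjoints whose vertices are term-indexed families of sets of homomorphisms, and composes them. Ten Cate, Dalmau, and Opr\v{s}al \cite{CDO23} developed this framework for Datalog programs.

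We prove the general theorem (Theorem~\ref{thm:main}), in a form that includes both special cases, without designing an adjoint edge by edge. We regard a homomorphism $\Gamma(\rel A)\to\rel B$ as a colouring of the copies of $\rel P$ in $\rel A$, and move the colours into the signature. After that, all we need to remember about a vertex of $\rel A$ is which trees from a fixed list can be mapped to $\rel A$ with their root there. The whole proof consists of Lemma~\ref{lem:types} and the part of Section~\ref{sec:adjoints} before Section~\ref{sec:closed}, and it relies on no outside result. Two supplements follow, neither needed for the theorem: a closed form for the adjoint (Section~\ref{sec:closed}), and a tree template with overlapping copies that has no right adjoint on finite structures (Section~\ref{sec:overlap}).

Several ingredients are known. Lemma~\ref{lem:types} is a quotient form of the fact that trees have duals \cite{NT00}. Describing vertices by rooted trees is standard in that subject \cite{HN09,EPTT17}, and the induction we use is essentially that of \cite[Section~4]{DKO24}. There it is a warm-up for the adjoints; our point is that no further induction is needed. Replacing a copy of $\rel P$ by a single edge is taken from \cite[Section~7]{DKO24}, and our two uses of the lemma parallel the two functors composed there. Treating colours as extra relations, with forbidden coloured patterns, goes back to Feder and Vardi \cite{FV98} and Kun and Ne\v{s}et\v{r}il \cite{KN08}. Taking the union of all small solutions is the solution set argument from Freyd's adjoint functor theorem \cite[Chapter~V]{Mac98}.

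\section{Preliminaries}

\subsection{Structures and homomorphisms}

Signatures are finite and all arities are positive. Structures may be empty or infinite, and the domain of $\rel A$ is denoted by $A$. Its elements are \emph{vertices}, and the tuples in a relation $S^{\rel A}$ are \emph{$S$-edges}; edges with different symbols count as different. A \emph{homomorphism} maps $S$-edges to $S$-edges for every $S$. If $f$ is any map defined on $A$, the \emph{quotient} $f(\rel A)$ has domain $f(A)$, and its $S$-edges are the images of the $S$-edges of $\rel A$. Thus $\rel A\to f(\rel A)$.

The \emph{incidence graph} of a structure is the bipartite multigraph that joins each edge to each of its entries, with multiplicity. A \emph{tree} is a finite nonempty structure whose incidence graph is connected and acyclic. A \emph{subtree} is a substructure, not necessarily induced, that is a tree. We use two immediate properties.
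\begin{itemize}
\item[(T1)] Deleting the edges of a subtree from a tree leaves disjoint trees, each containing exactly one vertex of that subtree. Joining disjoint trees by a new edge with exactly one entry in each of them gives a tree.
\item[(T2)] Adding or deleting unary edges does not affect being a tree.
\end{itemize}

\subsection{Pultr functors}

A \emph{$(\sigma,\tau)$-Pultr template} consists of a $\sigma$-structure $\rel P$ and, for each $\tau$-symbol $R$ of arity $k$, a $\sigma$-structure $\rel Q_R$ with homomorphisms $\epsilon_{1,R},\dots,\epsilon_{k,R}\colon\rel P\to\rel Q_R$. We write $E_R$ for the \emph{set} of these homomorphisms, and call their images the \emph{copies} of $\rel P$ in $\rel Q_R$.

The \emph{central Pultr functor} $\Gamma$ sends a $\sigma$-structure $\rel A$ to the $\tau$-structure with domain $\hom(\rel P,\rel A)$ and relations
\[
  R^{\Gamma(\rel A)}=\{(g\epsilon_{1,R},\dots,g\epsilon_{k,R}) \mid g\colon\rel Q_R\to\rel A\}.
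\]
It is monotone, by composition. A map $c\colon\hom(\rel P,\rel A)\to B$ is called a \emph{colouring} of $\rel A$. It is a homomorphism $\Gamma(\rel A)\to\rel B$ exactly when
\begin{equation}\label{eq:proper}
  (c(g\epsilon_{1,R}),\dots,c(g\epsilon_{k,R}))\in R^{\rel B}
  \quad\text{for all $R$ and all $g\colon\rel Q_R\to\rel A$.}
\end{equation}

\section{Prelude: Quotients that admit no new trees}

\begin{definition}
Let $\mathscr F$ be a set of trees of the same signature. A \emph{piece} of $\mathscr F$ is a pair $(\rel T,x)$, where $\rel T$ is a subtree of a member of $\mathscr F$ and $x\in T$. Let $\Tp(\mathscr F)$ be the set of all sets of pieces. The \emph{$\mathscr F$-type map} of a structure $\rel A$ is the map $t\colon A\to\Tp(\mathscr F)$ given by
\[
  t(a)=\{(\rel T,x)\mid\text{some homomorphism $\rel T\to\rel A$ sends $x$ to $a$}\}.
\]
\end{definition}

The set $\Tp(\mathscr F)$ does not depend on $\rel A$, and it is finite if $\mathscr F$ is.

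\begin{lemma}\label{lem:types}
Let $t$ be the $\mathscr F$-type map of $\rel A$. If $\rel F\in\mathscr F$ and $\rel F\to t(\rel A)$, then $\rel F\to\rel A$.
\end{lemma}

\begin{proof}
Let $\rel T$ range over the subtrees of members of $\mathscr F$. Every $S$-edge $(X_1,\dots,X_k)$ of $t(\rel A)$ has the following gluing property.
\begin{itemize}
\item[(G)] Suppose that deleting an $S$-edge $(x_1,\dots,x_k)$ from $\rel T$ leaves the trees $\rel T_1,\dots,\rel T_k$, where $x_i\in T_i$. If $(\rel T_i,x_i)\in X_i$ for all $i$, then $(\rel T,x_i)\in X_i$ for all $i$.
\end{itemize}
Indeed, $\rel A$ has an $S$-edge $(a_1,\dots,a_k)$ with $t(a_i)=X_i$, and the union of homomorphisms $\rel T_i\to\rel A$ sending $x_i$ to $a_i$ is a homomorphism $\rel T\to\rel A$.

We show by induction on the number of edges of $\rel T$ that $(\rel T,x)\in h(x)$ for every $h\colon\rel T\to t(\rel A)$ and $x\in T$. If $\rel T$ has no edges, it is a single vertex, and $(\rel T,x)$ belongs to every $t(a)$. Otherwise $x$ lies in an edge $e$, and we apply (G) to $e$ and $h(e)$; its premise is the inductive hypothesis. For $\rel T=\rel F$ this gives $\rel F\to\rel A$.
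\end{proof}

\section{Adjoints to functors defined by trees}\label{sec:adjoints}

\begin{theorem}[{\cite[Sections 5--7]{DKO24}}]\label{thm:main}
Consider a $(\sigma,\tau)$-Pultr template in which $\rel P$ and all $\rel Q_R$ are trees. Suppose that, for each $R$,
\begin{enumerate}
\item[(i)] every member of $E_R$ is injective, and
\item[(ii)] the images of two distinct members of $E_R$ share at most one vertex.
\end{enumerate}
Then $\Gamma$ has a right adjoint $\Omega$, and $\Omega(\rel B)$ is finite whenever $\rel B$ is.
\end{theorem}

Since $E_R$ is a set, we allow $\epsilon_{i,R}=\epsilon_{j,R}$. Hence (i) and (ii) hold automatically if $\rel P$ is a single vertex or a single edge.

Fix such a template and a $\tau$-structure $\rel B$. We take $P=\{1,\dots,m\}$, so that a map defined on $P$ is an $m$-tuple. We expand a $\sigma$-structure $\rel A$ in two ways.
\begin{itemize}
\item For a colouring $c$, the structure $\rel A^c$ is $\rel A$ with a new $m$-ary relation $C_b=c^{-1}(b)$ for each $b\in B$.
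\item For a map $s\colon A\to L$, the structure $\rel A_s$ is $\rel A$ with a new unary relation $U_\ell=s^{-1}(\ell)$ for each $\ell\in L$.
\end{itemize}

Given $R$ and a map $\beta\colon E_R\to B$, let $\rel T_{R,\beta}$ be obtained from $\rel Q_R$ by replacing, for each $\epsilon\in E_R$, the edges of the copy $\epsilon(\rel P)$ with the single $C_{\beta(\epsilon)}$-edge $(\epsilon(1),\dots,\epsilon(m))$. \emph{This structure is a tree.} Indeed, unary edges can be ignored by (T2), and no other edge lies in two copies by (ii). So the copies can be replaced one at a time, and each replacement yields a tree by (i) and (T1).

A map $g\colon Q_R\to A$ sends the new edge $\epsilon$ into the relation $C_{\beta(\epsilon)}$ of $\rel A^c$ exactly when it preserves the edges of $\epsilon(\rel P)$ and $c(g\epsilon)=\beta(\epsilon)$. Therefore
\begin{equation}\label{eq:pattern}
  g\colon\rel T_{R,\beta}\to\rel A^c
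  \iff
  g\colon\rel Q_R\to\rel A\ \text{ and }\ c(g\epsilon)=\beta(\epsilon)\text{ for all }\epsilon\in E_R.
\end{equation}

\begin{definition}\label{def:omega}
Define two sets of trees, and the corresponding sets of types, by
\begin{align*}
  \mathscr Q&=\{\rel T_{R,\beta}\mid R\in\tau,\ \beta\colon E_R\to B\}, & L&=\Tp(\mathscr Q),\\
  \mathscr P&=\{\rel P_\lambda\mid \lambda\colon P\to L\}, & L'&=\Tp(\mathscr P).
\end{align*}
Let $\Omega(\rel B)$ be the disjoint union of all $\sigma$-structures $\rel D$ with $D\subseteq L'$ and $\Gamma(\rel D)\to\rel B$.
\end{definition}

\begin{lemma}\label{lem:quotient}
If $\Gamma(\rel A)\to\rel B$, then $\rel A$ has a quotient $\rel D$ with $D\subseteq L'$ and $\Gamma(\rel D)\to\rel B$.
\end{lemma}

\begin{proof}
Let $c\colon\Gamma(\rel A)\to\rel B$. Let $s\colon A\to L$ be the $\mathscr Q$-type map of $\rel A^c$, let $t\colon A\to L'$ be the $\mathscr P$-type map of $\rel A_s$, and put $\rel D=t(\rel A)$. For each $\ell\in L$, a single vertex with a $U_\ell$-edge is a piece of $\mathscr P$, and it belongs to $t(a)$ exactly when $s(a)=\ell$. Hence $s=\pi t$ for a map $\pi\colon D\to L$, and $t(\rel A_s)=\rel D_\pi$.

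We first colour $\rel D$. Any $p\colon\rel P\to\rel D$ is a homomorphism $\rel P_{\pi p}\to\rel D_\pi$. Lemma~\ref{lem:types} gives a homomorphism $p^*\colon\rel P_{\pi p}\to\rel A_s$, that is, $p^*\colon\rel P\to\rel A$ with $sp^*=\pi p$. Choose one, and set $d(p)=c(p^*)$. Then $\pi$ is a homomorphism
\[
  \rel D^d\to s(\rel A^c).
\]
Indeed, it sends the image $t(e)$ of an edge $e$ of $\rel A$ to $s(e)$, and it sends a $C_b$-edge $p$ to $sp^*$, where $p^*$ is a $C_b$-edge of $\rel A^c$.

It remains to check \eqref{eq:proper} for $d$. Given $h\colon\rel Q_R\to\rel D$, put $\beta(\epsilon)=d(h\epsilon)$ for $\epsilon\in E_R$. By \eqref{eq:pattern}, we have $\rel T_{R,\beta}\to\rel D^d\to s(\rel A^c)$, so Lemma~\ref{lem:types} gives $g\colon\rel T_{R,\beta}\to\rel A^c$. By \eqref{eq:pattern} again, $g$ is a homomorphism $\rel Q_R\to\rel A$, and
\[
  (d(h\epsilon_{1,R}),\dots,d(h\epsilon_{k,R}))=(c(g\epsilon_{1,R}),\dots,c(g\epsilon_{k,R}))\in R^{\rel B}.\qedhere
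\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma(\rel A)\to\rel B$, then $\rel A\to\Omega(\rel B)$ by Lemma~\ref{lem:quotient}. Conversely, $\Gamma$ preserves disjoint unions because $\rel P$ and all $\rel Q_R$ are connected. So $\Gamma(\Omega(\rel B))\to\rel B$, and $\rel A\to\Omega(\rel B)$ implies $\Gamma(\rel A)\to\Gamma(\Omega(\rel B))\to\rel B$.

Monotonicity follows: $\rel B\to\rel B'$ gives $\Gamma(\Omega(\rel B))\to\rel B'$, and hence $\Omega(\rel B)\to\Omega(\rel B')$. If $B$ is finite, then so are $\mathscr Q$, $L$, $\mathscr P$, $L'$, and $\Omega(\rel B)$.
\end{proof}

\subsection{A closed form for the adjoint}\label{sec:closed}

Definition~\ref{def:omega} is effective for finite $\rel B$, but it does not list vertices and edges by a local rule as the constructions in \cite{FT15,DKO24} do. Such a description can be read off from the same argument.

For a set of trees $\mathscr F$, let $\rel D(\mathscr F)$ be the following structure. Its vertices are the sets in $\Tp(\mathscr F)$ that contain all edgeless pieces and no piece $(\rel F,x)$ with $\rel F\in\mathscr F$. Its $S$-edges are all the tuples that satisfy (G). If no member of $\mathscr F$ maps to $\rel A$, then the type map is a homomorphism $\rel A\to\rel D(\mathscr F)$. The induction in Lemma~\ref{lem:types} shows that no member of $\mathscr F$ maps to $\rel D(\mathscr F)$. So $\rel A\to\rel D(\mathscr F)$ if and only if no member of $\mathscr F$ maps to $\rel A$.

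Let $\rel K=\rel D(\mathscr F)$, where $\mathscr F$ consists of the trees $\rel T_{R,\beta}$ with $(\beta(\epsilon_{1,R}),\dots,\beta(\epsilon_{k,R}))\notin R^{\rel B}$, and let $C=\bigcup_{b\in B}C_b^{\rel K}$. By \eqref{eq:proper} and \eqref{eq:pattern}, a colouring $c$ is a homomorphism $\Gamma(\rel A)\to\rel B$ exactly when $\rel A^c\to\rel K$. The values of $c$ can be chosen independently, so $\Gamma(\rel A)\to\rel B$ if and only if there is a map $g\colon A\to K$ such that
\begin{equation}\label{eq:local}
  \text{$g$ preserves the $\sigma$-relations, and $gp\in C$ for all $p\colon\rel P\to\rel A$.}
\end{equation}
If $\rel P$ is a single vertex, or the single $S$-edge $(1,\dots,m)$, we already have the adjoint: take the $\sigma$-reduct of $\rel K$ and delete the vertices, respectively the $S$-edges, outside $C$.

In general, let $\rel S$ denote the tree that consists of the single $S$-edge $(1,\dots,\ar S)$. Using labels from $K$, let $\mathscr G$ consist of the trees $\rel P_\lambda$ with $\lambda\notin C$ and the trees $\rel S_\lambda$ with $S\in\sigma$ and $\lambda\notin S^{\rel K}$. Then \eqref{eq:local} says that no member of $\mathscr G$ maps to $\rel A_g$, that is, $\rel A_g\to\rel D(\mathscr G)$. Let $\Omega'(\rel B)$ be the $\sigma$-reduct of $\rel D(\mathscr G)$ restricted to the vertices that lie in some $U_\ell$. A homomorphism $\rel A_g\to\rel D(\mathscr G)$ is a homomorphism $\rel A\to\Omega'(\rel B)$. Conversely, $f\colon\rel A\to\Omega'(\rel B)$ is a homomorphism $\rel A_g\to\rel D(\mathscr G)$ once we choose $g(a)$ with $f(a)\in U_{g(a)}$. So $\Omega'$ is a right adjoint to $\Gamma$.

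For a fixed template, with $r$ the largest arity in $\tau$, we have $|K|\le 2^{O(|B|^r)}$, and $\Omega'(\rel B)$ has at most $2^{2^{O(|B|^r)}}$ vertices. The structures $\Omega(\rel B)$ and $\Omega'(\rel B)$ are not those of \cite{DKO24}, but they are homomorphically equivalent to them, as the values of any two right adjoints are.

\section{Overlapping copies}\label{sec:overlap}

It is suggested in \cite[Section~8]{DKO24} that assumption (ii) should be removable. We show that it is not, if adjoints are to take finite structures to finite structures. The example compares two counters, as does the tree-shaped Datalog program without a right adjoint in \cite{CDO23}.

Let $\sigma$ have one binary symbol, whose edges we draw as arrows, and unary symbols $M$, $Z$, and $N$. Let $\tau$ have unary symbols $R_0$ and $R_1$ and a $4$-ary symbol $H$. Let $\rel Q_H$ be the tree
\[
  \begin{array}{ccccccc}
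    x&\leftarrow&u&\rightarrow&v&\rightarrow&y\\
    \downarrow&&\downarrow&&\downarrow&&\downarrow\\
    x'&&u'&&v'&&y'
  \end{array}
  \qquad\text{with } M=\{x',y'\},
\]
and let $\rel P$ be its top row. Relations that are not mentioned are empty. We write a map on $P$ as the list of its values on $x,u,v,y$. The four maps $\epsilon_{i,H}$ are, in order,
\[
  (u',u,x,x'),\qquad (u',u,v,v'),\qquad (v',v,y,y'),\qquad (x,u,v,y).
\]
Let $\rel Q_{R_1}$ be $\rel P$ with $Z=\{x,y\}$, and let $\rel Q_{R_0}$ be $\rel P$ with $Z=\{x\}$ and $N=\{y\}$. In both cases the map from $\rel P$ is the identity. This template consists of trees and satisfies (i). Finally, let
\[
  B=\{0,1\},\qquad R_0^{\rel B}=\{0\},\qquad R_1^{\rel B}=\{1\},\qquad H^{\rel B}=B^4\setminus\{(1,1,1,0)\}.
\]

\begin{proposition}\label{prop:overlap}
There is no finite structure $\rel W$ such that, for all finite $\rel A$, we have $\Gamma(\rel A)\to\rel B$ if and only if $\rel A\to\rel W$.
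\end{proposition}

\begin{proof}
Suppose that $\rel W$ exists, and fix $n>|W|^2$. Let $\rel A$ have two vertices $a_i$ and $b_i$ of \emph{index} $i$ for each $i\in\mathbb Z_n$. There are arrows to $a_i$ from all vertices, including $a_i$, and arrows to $b_i$ from $a_{i+1}$ and $b_{i+1}$. Put $M=\{b_i\mid i\in\mathbb Z_n\}$, $Z=\{a_0,b_0\}$, and $N=A\setminus Z$.

Colour $p\colon\rel P\to\rel A$ by $1$ if $p(x)$ and $p(y)$ have the same index, and by $0$ otherwise. This satisfies \eqref{eq:proper} for $R_0$ and $R_1$. As for $H$, if $g\colon\rel Q_H\to\rel A$ gives the first three copies colour $1$, then $g(x'),g(u'),g(v'),g(y')$ have the same index $i$. So $g(x')=g(y')=b_i$, and both $g(x)$ and $g(y)$ have index $i+1$. Hence $\Gamma(\rel A)\to\rel B$, and there is $f\colon\rel A\to\rel W$. The quotient $\rel D=f(\rel A)$ maps to $\rel W$, so there is $d\colon\Gamma(\rel D)\to\rel B$.

Let $D_i=\{f(a_i),f(b_i)\}$. Write $i\sim j$ if $d(p)=1$ for all $p\colon\rel P\to\rel D$ with $p(x)\in D_i$ and $p(y)\in D_j$. Since $d$ preserves $R_1$, we have $0\sim0$. Moreover,
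\begin{equation}\label{eq:shift}
  i\sim i\ \text{ and }\ i\sim j\quad\Longrightarrow\quad i+1\sim j+1.
\end{equation}
Indeed, any $p\colon\rel P\to\rel D$ with $p(x)\in D_{i+1}$ and $p(y)\in D_{j+1}$ extends to a homomorphism from $\rel Q_H$ by sending $x'$ to $f(b_i)$, both $u'$ and $v'$ to $f(a_i)$, and $y'$ to $f(b_j)$. The first two copies have colour $1$ because $i\sim i$, and the third because $i\sim j$. So $d(p)=1$.

By \eqref{eq:shift}, $i\sim i$ for all $i$. As $n>|W|^2$, we have $D_i=D_j$ for some $i\ne j$, and then $i\sim j$. Repeated use of \eqref{eq:shift} gives $0\sim j-i$. But $(f(a_0),f(a_0),f(a_0),f(a_{j-i}))$ is a homomorphism $\rel Q_{R_0}\to\rel D$, so it has colour $0$, a contradiction.
\end{proof}

\section{Conclusion}

Assumptions (i) and (ii) enter the proof of Theorem~\ref{thm:main} only once, to make the structures $\rel T_{R,\beta}$ trees. Proposition~\ref{prop:overlap} shows that some restriction on overlaps is needed.

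The proposition also bears on the necessary condition of Foniok and Tardif \cite[Theorem~2.5]{FT15}. Let $\Lambda$ be the left adjoint to $\Gamma$, which replaces vertices by copies of $\rel P$ and $R$-edges by copies of $\rel Q_R$, glued along the maps $\epsilon_{i,R}$. The condition asks that $\Lambda(\rel T)$ be homomorphically equivalent to a tree for every tree $\rel T$. It holds for the template of Section~\ref{sec:overlap}: if $\rel T$ is grown one edge at a time, then by (i) each step glues two trees along a common subtree, which gives a tree. So, for finite structures of arbitrary signatures, the condition is not sufficient, which answers a question left open in \cite{DKO24}. The example uses a relation of arity $4$, and it does not settle the original question of \cite{FT15} about functors from digraphs to digraphs.

\end{document}
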